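\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dbar}{\bar\partial}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title{Rational approximation of pointwise differentiable functions on compact plane sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
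\maketitle

\begin{abstract}
Complex derivatives can be defined on \emph{any} perfect compact plane set $X$ as pointwise limits of difference quotients. This gives the normed algebras $D^n(X)$ studied by Dales and Davie. We settle the question ``Are the rational functions with poles off $X$ always dense in $D^n(X)$?''. For $n=1$ the answer is yes, with no assumption on $X$. In particular, the polynomials are dense in $D^1(X)$ exactly when $X$ has connected complement. For $n\geq 2$ the answer is no, and a single continuum is a counterexample for all these orders and for all Dales--Davie spaces of infinitely differentiable functions.
\end{abstract}

\section{Introduction}\label{sec:intro}

A basic problem of complex analysis is to decide which functions on a compact set $X\subset\C$ are limits of elements of $R_0(X)$, the algebra of rational functions with poles off $X$. For uniform limits, the theorems of Mergelyan and Vitushkin give the answer, see \cite{Gamelin}. Here we ask that derivatives converge as well.

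Let $X$ be nonempty, compact and perfect. A function $f:X\to\C$ is \emph{differentiable on $X$} if
\begin{equation}\label{eq:derivative}
f'(x):=\lim_{X\ni z\to x}\frac{f(z)-f(x)}{z-x}
\end{equation}
exists at every $x\in X$. The algebra $D^n(X)$ consists of the functions whose successive derivatives $f',\dots,f^{(n)}$ exist in this sense and are continuous. It is normed by $\sum_{j=0}^n\|f^{(j)}\|_X$, where $\|\cdot\|_X$ is the supremum norm. For a positive sequence $M=(M_j)_{j\ge0}$, the Dales--Davie space $D(X,M)$ consists of the infinitely differentiable functions for which the norm $\sum_{j\geq0}\|f^{(j)}\|_X/M_j$ is finite. These spaces go back to Dales and Davie \cite{DD}; see also \cite{OF,FLO,BF,DF,Hoffmann}.

Whether rational functions are always dense in these spaces is an open problem discussed by Bland and Feinstein \cite{BF} and, for $D^1(X)$, by Dales and Feinstein \cite{DF}. So is its polynomial version for sets with connected complement. For $D^1(X)$ there are two classical ways to a positive answer, and both need many rectifiable curves in $X$. Write $d_I(z,w)$ for the infimum of the lengths of the curves in $X$ joining $z$ and $w$.
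\begin{itemize}
\item If $\C\setminus X$ is connected and $d_I$ is bounded, one can approximate $f'$ by Mergelyan's theorem and integrate, see \cite{BF,DF}.
\item If $d_I(z,w)\leq C|z-w|$ on $X$, then Whitney's theorem \cite{Wh34} extends every $f\in D^1(X)$ to a $C^1$ function on $\C$ with $\dbar f=0$ and $\partial f=f'$ on $X$. Verdera \cite{Verdera} proved, for every compact $X$, that compactly supported $C^1$ functions with $\dbar f=0$ on $X$ are $C^1$ limits of functions holomorphic near $X$.
\end{itemize}
More recently, Frerick, Loosveldt and Wengenroth \cite{FLW} solved the real-variable analogue of the first-order problem for all compact sets. Their theorem approximates $f\in D^1(X)$ by smooth functions whose $\dbar$-derivative is small on $X$. The usual correction to a holomorphic function then loses control of the derivative, because the Beurling transform is unbounded on $L^\infty$.

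\subsection{A simple example}

The difficulty is that the limit \eqref{eq:derivative} need not be uniform in $x$. The standard illustration is an inward cusp. Let
\[
X=\{|z|\leq1\}\setminus\{x+iy:\ x>0,\ |y|<x^2\},
\]
and let $f(z)=z^{3/2}$ with $0<\arg z<2\pi$, and $f(0)=0$. Then $f\in D^1(X)$. As $x\downarrow0$, the values of $f$ at $x\pm ix^2$ differ by about $2x^{3/2}$, while these points are at distance $2x^2$. Hence $f$ is not Lipschitz, and Verdera's theorem does not apply to it. Any sequence approximating $f$ in $D^1(X)$ has bounded derivatives on $X$ and unbounded Lipschitz constants. For this set one can still integrate along curves, but a general $X$ may contain no rectifiable curve at all.

\subsection{Problem formulation and main contribution}

We determine the orders $n$ for which $R_0(X)$ is dense in $D^n(X)$ for every $X$. Our main result treats the first order.

\begin{theorem}\label{thm:main}
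Let $X\subset\C$ be a perfect compact set and let $f\in D^1(X)$. There are $R_j\in R_0(X)$ such that $R_j\to f$ and $R_j'\to f'$ uniformly on $X$.
\end{theorem}

If $\C\setminus X$ is connected, Runge's theorem approximates each $R_j$ by polynomials uniformly on a neighbourhood of $X$, hence in $D^1(X)$. If $a$ lies in a bounded component of $\C\setminus X$, then $1/(z-a)$ is not a uniform limit of polynomials on $X$. This gives a first-order version of Mergelyan's theorem.

\begin{corollary}\label{cor:poly}
For a perfect compact set $X\subset\C$, the polynomials are dense in $D^1(X)$ if and only if $\C\setminus X$ is connected.
\end{corollary}

For every higher order the answer is negative.

\begin{theorem}\label{thm:counter}
There are a continuum $X\subset\C$ containing $0$ and $1$, and a function $f:X\to\R$ with $f'\equiv0$, $f(0)=0$ and $f(1)=1$, such that
\begin{equation}\label{eq:rigid}
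|R(1)-R(0)-R'(0)|\leq2\|R''\|_X
\end{equation}
for every $R$ holomorphic near $X$. Consequently, $f$ is not a limit of functions holomorphic near $X$ in $D^n(X)$ for any $n\geq2$, nor in $D(X,M)$ for any $M$.
\end{theorem}

Our approach has points in common with the work of Salas, Tapia-Garc\'ia and Venegas \cite{STV} on pointwise solutions of eikonal equations. They reduce a first-order condition, imposed at every point of a compact space, to a condition on distance functions to closed sets. To do so they freeze the data at a point, pass to a closed set on which a failure would be visible, and compare the function with cones erected on that set \cite[Section 5]{STV}. Similar steps appear in the proof of Theorem~\ref{thm:main}, the closed set being the singular set of an auxiliary function. They also repeat a zigzag at a dense set of places in order to separate intrinsic from ambient slopes \cite[Section 4]{STV}. That mechanism produces the function $f$ of Theorem~\ref{thm:counter}. No theorem of \cite{STV} is needed in the proofs.

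Several other ingredients are classical. Testing annihilating measures against difference quotients is standard in uniform approximation \cite{Gamelin}. Baire's theorem is used as in the proof of the Looman--Menchoff theorem \cite{Saks}. The relevance of the weak type of the Beurling transform to Lipschitz holomorphic functions comes from Nguyen Xuan Uy \cite{Uy}, whose theorem underlies \cite{Verdera}. Nonconstant functions with zero derivative on a continuum were found by Whitney \cite{Wh35}; see \cite{AGPP} for the metric theory.

\paragraph{Outline of the manuscript:} Section~\ref{sec:pre} recalls the singular integral estimates we need. Section~\ref{sec:rep} represents the obstruction to approximating $f$ as the residue at infinity of a function $H_f$. Section~\ref{sec:examples}, which is independent of the others, proves Theorem~\ref{thm:counter}. In Section~\ref{sec:main} we show that $H_f$ has no singularities, which gives Theorem~\ref{thm:main}. Section~\ref{sec:comparison} compares notions of differentiability and states two questions.

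\section{Preliminaries}\label{sec:pre}

We write $D(x,r)$ for an open disc, $|E|$ for the area of $E$, and $dA$ for area measure. Unless another measure is named, ``almost everywhere'' refers to area. The notation $a\lesssim b$ means $a\leq Cb$ with an absolute constant $C$. For a disc $\Delta$ and $p>0$ we set
\[
\|G\|_{p,\Delta}:=\Big(\frac1{|\Delta|}\int_\Delta|G|^p\,dA\Big)^{1/p}.
\]
This quantity is nondecreasing in $p$, and $\|\sum_{i=1}^mG_i\|_{1/2,\Delta}\leq m\sum_{i=1}^m\|G_i\|_{1/2,\Delta}$.

Let $\sigma$ be a compactly supported complex Borel measure, with total variation $\|\sigma\|$. Define
\begin{align*}
\cC\sigma(\zeta)&:=\int\frac{d\sigma(z)}{\zeta-z}, &
\cB_t\sigma(\zeta)&:=\int_{|z-\zeta|\geq t}\frac{d\sigma(z)}{(\zeta-z)^2},\\
\cI\sigma(\zeta)&:=\int\frac{d|\sigma|(z)}{|\zeta-z|}, &
\cM\sigma(\zeta)&:=\sup_{t>0}\frac{|\sigma|(D(\zeta,t))}{t^2},
\end{align*}
and $\cB_*\sigma:=\sup_{t>0}|\cB_t\sigma|$. We use the Hardy--Littlewood and Calder\'on--Zygmund theorems in the following form; see \cite[Chapters I--II]{Stein} and, for measures, \cite{Mattila,Tolsa}.

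\begin{theorem}\label{thm:CZ}
The limit $\cB\sigma:=\lim_{t\to0}\cB_t\sigma$ exists almost everywhere, and
\[
|\{\cB_*\sigma+\cM\sigma>\lambda\}|\lesssim\|\sigma\|/\lambda\quad\text{for all }\lambda>0.
\]
\end{theorem}

For every disc $\Delta$ of radius $r$ we have
\begin{equation}\label{eq:kolmogorov}
\|\cB\sigma\|_{1/2,\Delta}\lesssim\frac{\|\sigma\|}{r^2},\qquad
\|\cC\sigma\|_{1/2,\Delta}\leq\|\cI\sigma\|_{3/2,\Delta}\lesssim\frac{\|\sigma\|}{r}.
\end{equation}
The first bound is Kolmogorov's inequality, obtained by integrating the distribution function in Theorem~\ref{thm:CZ}. The second follows from Minkowski's inequality and the local integrability of $|z|^{-3/2}$.

\section{Representation formula for annihilating measures}\label{sec:rep}

Let $X$ be a perfect compact set. Functions on $X$ are extended by zero to $\C$.

\begin{definition}
A pair $(\nu,\mu)$ of complex Borel measures on $X$ is \emph{annihilating} if
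\[
\int R\,d\nu+\int R'\,d\mu=0\quad\text{for all }R\in R_0(X).
\]
\end{definition}

By the Hahn--Banach and Riesz theorems in $C(X)\oplus C(X)$, a function $f\in D^1(X)$ lies in the closure of $R_0(X)$ if and only if
\begin{equation}\label{eq:goal}
\int f\,d\nu+\int f'\,d\mu=0
\end{equation}
for every annihilating pair. Fix such a pair. Testing with $R=1$ and with $R(z)=1/(\zeta-z)$ gives
\begin{equation}\label{eq:k}
\nu(X)=0,\qquad k:=\cC\nu+\cB\mu=0\quad\text{on }\C\setminus X.
\end{equation}
For $f\in D^1(X)$ we define, almost everywhere in $\C$,
\begin{equation}\label{eq:H}
H_f:=\cC(f\nu+f'\mu)+\cB(f\mu)-fk.
\end{equation}
This is a pointwise definition. We do not yet know that $H_f$ is locally integrable.

\begin{lemma}\label{lem:rep}
The function $H_f$ is holomorphic on $\C\setminus X$, and
\begin{equation}\label{eq:residue}
\int f\,d\nu+\int f'\,d\mu=\lim_{\zeta\to\infty}\zeta H_f(\zeta).
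\end{equation}
Moreover, $H_{f-P}=H_f$ almost everywhere whenever $P(z)=a+bz$ on $X$, with $a,b\in\C$.
\end{lemma}
\begin{proof}
Off $X$ the last term of \eqref{eq:H} vanishes and the others are ordinary integrals. This gives the first two claims. Writing $a+bz=(a+b\zeta)-b(\zeta-z)$, we get for almost every $\zeta$
\begin{align*}
\cC(P\nu)(\zeta)&=(a+b\zeta)\,\cC\nu(\zeta)-b\nu(X),\\
\cB(P\mu)(\zeta)&=(a+b\zeta)\,\cB\mu(\zeta)-b\,\cC\mu(\zeta).
\end{align*}
Hence $H_P=0$ almost everywhere by \eqref{eq:k}, and the last claim follows by linearity.
\end{proof}

There is a largest open set on which $H_f$ agrees almost everywhere with a holomorphic function. We call its complement the \emph{singular set} of $H_f$. It is a compact subset of $X$.

\begin{corollary}\label{cor:reduction}
If the singular set of $H_f$ is empty, then \eqref{eq:goal} holds.
\end{corollary}
\begin{proof}
In this case $H_f$ agrees on $\C\setminus X$ with an entire function. By \eqref{eq:residue} that function tends to zero at infinity, so it vanishes identically. Thus the limit in \eqref{eq:residue} is zero.
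\end{proof}

\section{A counterexample in higher order}\label{sec:examples}

Replacing a segment by a steep zigzag lowers the intrinsic slope of a function as much as we like. A single zigzag also allows $R'$ to change greatly while $R''$ stays bounded. We prevent this by using two parallel zigzags joined by rungs. Two lemmas are needed.

By a \emph{graph} $\Gamma$ we mean a finite family of nondegenerate closed segments in $\C$, called edges. Edges may cross or overlap. Their endpoints are the vertices, and their union is denoted by $[\Gamma]$. For complex functions $u,v$ defined at the vertices, set
\[
T_\Gamma(u,v):=\max\left\{\frac{|v(b)-v(a)|}{|b-a|},\ \frac{|u(b)-u(a)-(b-a)v(a)|}{|b-a|^2}\right\},
\]
where the maximum also runs over all edges $[a,b]$, in both orientations. If $R$ is holomorphic near $[\Gamma]$, Taylor's formula gives
\begin{equation}\label{eq:taylor}
T_\Gamma(R,R')\leq\|R''\|_{[\Gamma]}.
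\end{equation}
Let $\Gamma_0$ be the graph whose only edge is $[0,1]$.

\begin{lemma}[Ladders]\label{lem:ladder}
For $0<\eps\leq1/4$ there is a graph $\Gamma$, having $0$ and $1$ among its vertices, such that:
\begin{enumerate}
\item $[\Gamma]$ is connected and at Hausdorff distance at most $\eps$ from $[0,1]$;
\item every edge has length at most $1$ and makes an angle at most $\eps$ with the vertical;
\item $T_{\Gamma_0}(u,v)\leq(1+\eps)T_\Gamma(u,v)$ for all $u,v$.
\end{enumerate}
\end{lemma}
\begin{proof}
For an integer $J\geq2$ put $w=\eps/4$, $h=1/(\eps J)$ and $z_j=j/J$. The lower rail consists of the edges joining $z_j$ and $z_{j+1}$ to $z_j+\frac1{2J}+ih$, for $0\leq j<J$. The upper rail is its translate by $iw$. The rungs are the edges $[z_j,z_j+iw]$, for $0\leq j\leq J$. The edges of the rails have a common length $\ell\leq2/(\eps J)$, so we can choose $J$ with
\[
h\leq\eps/4,\qquad \eta:=3J\ell^2\leq\eps w/4.
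\]
Then (1) and (2) hold.

For (3), by homogeneity it suffices to assume $T_\Gamma(u,v)\leq1$ and show $T_{\Gamma_0}(u,v)\le1+\eps$. Let $u_j,v_j$ be the values at $z_j$, and $\tilde u_j,\tilde v_j$ those at $z_j+iw$. The two edges between $z_j$ and $z_{j+1}$ give $|u_{j+1}-u_j-v_j/J|\leq3\ell^2$, and likewise on the upper rail. Thus, for $l<m$,
\begin{equation}\label{eq:rails}
\Big|u_m-u_l-\frac1J\sum_{j=l}^{m-1}v_j\Big|\leq\eta,\qquad
\Big|\tilde u_m-\tilde u_l-\frac1J\sum_{j=l}^{m-1}\tilde v_j\Big|\leq\eta.
\end{equation}
The rungs give $|\tilde v_j-v_j|\leq w$ and $|\tilde u_j-u_j-iwv_j|\leq w^2$. Subtracting the two expressions in \eqref{eq:rails}, we obtain
\[
w|v_m-v_l|\leq|(\tilde u_m-u_m)-(\tilde u_l-u_l)|+2w^2\leq\frac{m-l}{J}\,w+2\eta+2w^2.
\]
Hence $|v_m-v_l|\leq(m-l)/J+\eps$. In particular $|v(1)-v(0)|\leq1+\eps$. Finally, for $p\in\{0,J\}$,
\[
|u(1)-u(0)-v_p|\leq\eta+\frac1J\sum_{j=0}^{J-1}|v_j-v_p|\leq\eta+\frac{J+1}{2J}+\eps\leq1+\eps.\qedhere
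\]
\end{proof}

For a smooth function $\Phi:\C\to\R$, let $s_\Gamma(\Phi)$ be the maximum modulus of its derivatives along the edges of $\Gamma$, taken with respect to arc length. This is the largest slope of $\Phi$ for the intrinsic distance of $[\Gamma]$. We call $\Phi$ \emph{adapted} to $\Gamma$ if, on each edge, its derivative normal to that edge vanishes. The next lemma turns a small intrinsic slope into a small gradient.

\begin{lemma}\label{lem:flatten}
Let $\Gamma$ be a graph, let $\Phi:\C\to\R$ be smooth, and suppose $|\nabla\Phi|<\kappa$ on $[\Gamma]$. There is a smooth $\widetilde\Phi$, adapted to $\Gamma$ and equal to $\Phi$ at the vertices, such that
\[
|\nabla\widetilde\Phi|\leq5s_\Gamma(\Phi)\ \text{ on }[\Gamma],\qquad
|\nabla\widetilde\Phi-\nabla\Phi|\leq41\kappa\ \text{ on }\C.
\]
\end{lemma}
\begin{proof}
Subdivide the edges into finitely many segments, any two distinct ones having at most an endpoint in common. Let $P$ be the set of their endpoints. Fix a smooth $\chi:\R\to[0,1]$, equal to $1$ on $[-1,1]$ and supported in $(-2,2)$, with $|\chi'|\leq2$.

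Choose $t>0$ so small that the discs $D(p,2t)$, $p\in P$, are disjoint, that each meets only segments ending at its centre, and that $|\nabla\Phi|<\kappa$ within distance $2t$ of $[\Gamma]$. Set
\[
\Psi(z):=\Phi(z)-\sum_{p\in P}\chi(|z-p|/t)\,(\Phi(z)-\Phi(p)).
\]
Then $\Psi=\Phi(p)$ on $D(p,t)$ and $|\nabla\Psi-\nabla\Phi|\leq5\kappa$ on $\C$. On a segment ending at $p$ we have $|\Phi(z)-\Phi(p)|\leq s_\Gamma(\Phi)|z-p|$. Therefore $s_\Gamma(\Psi)\leq5s_\Gamma(\Phi)$.

For each segment $S$, take orthonormal coordinates in which $S=[0,\ell]\times\{0\}$. For $0<\tau<t/4$ put
\[
E_S(x,y):=\one_{[0,\ell]}(x)\,\chi(y/\tau)\,(\Psi(x,y)-\Psi(x,0)).
\]
Since $\Psi$ is constant on the discs $D(p,t)$, this function is smooth and supported in $[t/2,\ell-t/2]\times[-2\tau,2\tau]$. For small $\tau$ these rectangles are disjoint, and each misses the other segments. As $|\nabla\Psi|\leq6\kappa$ on them, $|\nabla E_S|\leq12\kappa+24\kappa$.

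Let $\widetilde\Phi:=\Psi-\sum_SE_S$. On each segment it equals $\Psi$ and has zero normal derivative, so it has all the required properties.
\end{proof}

\begin{example}\label{ex:X}
We construct graphs $\Gamma_j$ and smooth real functions $\Phi_j$ such that $\Phi_j$ is adapted to $\Gamma_j$ and $|\nabla\Phi_j|\leq2^{-j}$ on $[\Gamma_j]$. Start with $\Gamma_0$ and $\Phi_0(z)=\operatorname{Re}z$.

Given $\Gamma_j$ and $\Phi_j$, take the ladder of Lemma~\ref{lem:ladder} with a parameter $\eps_j\leq2^{-j-2}$. Form $\Gamma_{j+1}$ by replacing each edge $[a,b]$ of $\Gamma_j$ with the image of the ladder under $z\mapsto a+(b-a)z$. As $\eps_j\to0$, the new edges approach $[a,b]$ and their directions approach its normal. Since $\Phi_j$ is adapted to $\Gamma_j$ and $\nabla\Phi_j$ is continuous, we can choose $\eps_j$ so that
\[
5s_{\Gamma_{j+1}}(\Phi_j)\leq2^{-j-1},\qquad|\nabla\Phi_j|<2^{1-j}\ \text{ on }[\Gamma_{j+1}].
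\]
Let $\Phi_{j+1}$ be given by Lemma~\ref{lem:flatten}, applied to $\Gamma_{j+1}$ and $\Phi_j$ with $\kappa=2^{1-j}$.

The sets $[\Gamma_j]$ are connected and contain $0$ and $1$. The Hausdorff distance between $[\Gamma_j]$ and $[\Gamma_{j+1}]$ is at most $\eps_j$. Hence they converge to a continuum $X$ containing $0$ and $1$. In particular, $X$ is perfect.\hfill$\Diamond$
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Take $X$ from Example~\ref{ex:X}. We have $\Phi_j(0)=0$, $\Phi_j(1)=1$ and $|\nabla\Phi_{j+1}-\nabla\Phi_j|\leq82\cdot2^{-j}$ on $\C$. So $\Phi_j$ converges to a $C^1$ function $\Phi$, with uniform convergence of the gradients. Since $\sup_{[\Gamma_j]}|\nabla\Phi|\to0$, we get $\nabla\Phi=0$ on $X$. Thus $f:=\Phi|_X$ satisfies $f'\equiv0$, $f(0)=0$ and $f(1)=1$. It belongs to every $D^n(X)$ and every $D(X,M)$.

If $A(z)=a+(b-a)z$, then $T_\Gamma(u\circ A,(b-a)\,v\circ A)=|b-a|^2\,T_{A\Gamma}(u,v)$ for every graph $\Gamma$. Applying Lemma~\ref{lem:ladder} to each edge therefore gives $T_{\Gamma_j}\leq(1+\eps_j)T_{\Gamma_{j+1}}$. Moreover, $\prod_j(1+\eps_j)\leq e^{1/2}<2$.

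Let $R$ be holomorphic near $X$. Every vertex of $\Gamma_j$ remains a vertex at all later stages, so it lies in $X$. For large $j$ the whole of $[\Gamma_j]$ lies in the domain of $R$, and \eqref{eq:taylor} yields
\[
|R(1)-R(0)-R'(0)|\leq T_{\Gamma_0}(R,R')\leq2T_{\Gamma_j}(R,R')\leq2\|R''\|_{[\Gamma_j]}.
\]
Letting $j\to\infty$ proves \eqref{eq:rigid}. It follows that
\[
1=f(1)-f(0)\leq2\|R-f\|_X+\|R'\|_X+2\|R''\|_X.
\]
So $R$ is at distance at least $1/2$ from $f$ in $D^2(X)$. Convergence in $D^n(X)$, $n\geq2$, or in $D(X,M)$ implies convergence in $D^2(X)$, and the theorem follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Fix $f\in D^1(X)$ and an annihilating pair $(\nu,\mu)$. Write $H=H_f$ and let $Z$ be its singular set. By Corollary~\ref{cor:reduction} it suffices to show that $Z$ is empty, so suppose that it is not.

The argument has three steps. We first find a portion of $Z$ from which $f$ is controlled by cones of a fixed slope. We then show that $H$ is integrable near this portion, and close to a holomorphic function on small discs. Finally, a covering argument shows that $\dbar H=0$ there, which contradicts the definition of $Z$.

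\begin{lemma}\label{lem:cones}
There are $a\in Z$ and $r_0,m>0$ such that, with $K:=Z\cap D(a,3r_0)$,
\[
|f(z)-f(y)|\leq m|z-y|\quad\text{for all }y\in K\text{ and }z\in X.
\]
\end{lemma}
\begin{proof}
For each positive integer $m$, the set of $y\in Z$ for which the inequality holds for all $z\in X$ is closed. These sets cover $Z$, because $f$ is bounded and differentiable at every point. By Baire's theorem, one of them has interior relative to $Z$.
\end{proof}

For real $f$, the lemma says that $f$ lies between $\sup_{y\in K}(f(y)-m|\cdot-y|)$ and $\inf_{y\in K}(f(y)+m|\cdot-y|)$. These are the envelopes of cones associated with the eikonal equation with constant data $m$ and boundary values on $K$. The lemma does not say that $f$ is Lipschitz near $K$.

Next we freeze the derivative. For $x\in K$ and $r>0$ let
\begin{gather*}
e_x(z):=f(z)-f(x)-f'(x)(z-x)\qquad(z\in X),\\
\eps(x,r):=\sup_{z\in X,\ 0<|z-x|<8r}\max\left\{\frac{|e_x(z)|}{|z-x|},\,|e_x'(z)|\right\}.
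\end{gather*}
With $L:=m+2\|f'\|_X$ we have
\begin{equation}\label{eq:cones}
|e_x(z)-e_x(y)|\leq L|z-y|,\qquad|e_x'(z)|\leq L\qquad(y\in K,\ z\in X).
\end{equation}
Thus $\eps\leq L$. The function $\eps(x,r)$ is lower semicontinuous in $x$, nondecreasing in $r$, and tends to zero as $r\to0$ for each $x$.

All the estimates will be expressed through
\[
N:=\cM\mu+\cB_*\mu+\cI\nu.
\]
The function $\cI\nu$ is the sum of a bounded function and an integrable one. Hence Theorem~\ref{thm:CZ} provides a constant $A>0$ such that
\begin{equation}\label{eq:weakN}
|\{N>\lambda\}|\leq A/\lambda\quad\text{for all large }\lambda.
\end{equation}

\begin{proposition}\label{prop:local}
Let $x\in Z\cap D(a,r_0)$ and $0<r\leq r_0$. There is a function $h$, holomorphic on $D(x,8r)$, such that
\[
\|H-h\|_{1,D(x,r)}\lesssim L^{3/4}\eps(x,r)^{1/4}\;r\inf_{D(x,r)}N.
\]
\end{proposition}
\begin{proof}
Write $e=e_x$, $\eps=\eps(x,r)$, $U=D(x,8r)$ and $\beta=\inf_{D(x,r)}N<\infty$. Let $\nu_1,\mu_1$ be the restrictions of $\nu,\mu$ to $U$, and let $\nu_2,\mu_2$ be their restrictions to $\C\setminus U$. Put $k_i=\cC\nu_i+\cB\mu_i$, so that $k=k_1+k_2$. The function
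\[
h:=\cC(e\nu_2+e'\mu_2)+\cB(e\mu_2)
\]
is holomorphic on $U$. By Lemma~\ref{lem:rep} we have $H=H_e$ almost everywhere, and so
\begin{equation}\label{eq:G}
G:=H-h=\cC(e\nu_1+e'\mu_1)+\cB(e\mu_1)-ek_1-ek_2\quad\text{a.e. on }U.
\end{equation}

\emph{Step 1: size of the measures.} We claim that
\begin{equation}\label{eq:sizes}
\|\nu_1\|\lesssim r\beta,\qquad\|\mu_1\|\lesssim r^2\beta,\qquad|k_2|\lesssim\beta\ \text{ on }D(x,2r).
\end{equation}
Let $\xi\in D(x,r)$. Since $U\subset D(\xi,9r)$, we have $\|\nu_1\|\leq9r\,\cI\nu(\xi)$ and $\|\mu_1\|\leq81r^2\cM\mu(\xi)$. If $w\in D(x,2r)$ and $z\notin U$, then $|z-\xi|\geq7r$ and $|z-w|\geq|z-\xi|/2$. Hence $|\cC\nu_2(w)|\leq2\,\cI\nu(\xi)$ and, summing over dyadic annuli,
\[
|\cB\mu_2(w)-\cB\mu_2(\xi)|\lesssim\int_{|z-\xi|\geq7r}\frac{r\,d|\mu|(z)}{|z-\xi|^3}\lesssim\cM\mu(\xi).
\]
The difference $\cB\mu_2(\xi)-\cB_{9r}\mu(\xi)$ is an integral over a subset of $\{7r\leq|z-\xi|<9r\}$, so its modulus is at most $2\cM\mu(\xi)$. Thus $|k_2(w)|\lesssim N(\xi)$. Taking the infimum over $\xi$ proves \eqref{eq:sizes}.

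\medskip
\emph{Step 2: $G$ is small in $L^{1/2}$.} On $U$ we have $|e|\leq8\eps r$ and $|e'|\leq\eps$. Applying \eqref{eq:kolmogorov} and \eqref{eq:sizes} to each term of \eqref{eq:G} gives
\begin{equation}\label{eq:small}
\|G\|_{1/2,D(x,r)}\lesssim\eps\|\nu_1\|+\frac{\eps\|\mu_1\|}{r}+\eps r\beta\lesssim\eps r\beta.
\end{equation}

\emph{Step 3: a pointwise bound.} We claim that
\begin{equation}\label{eq:pointwise}
|G(\zeta)|\lesssim L\big(r\beta+\cI\mu_1(\zeta)\big)\quad\text{for a.e. }\zeta\in D(x,r).
\end{equation}
On $U\setminus Z$, the function $G$ agrees almost everywhere with a holomorphic function. We discard the null set where it differs from that function, where one of the transforms above is undefined, or where \eqref{eq:G} fails.

Fix a remaining point $\zeta\in D(x,r)$ and let $\rho=\dist(\zeta,Z)<r$. Choose $y\in Z$ with $|y-\zeta|=\rho$. Then $y\in D(x,2r)$, so $y\in K$. Put $c=e(y)$ and $g=(e-c)\one_X$. By \eqref{eq:cones},
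\begin{equation}\label{eq:g}
|g(z)|\leq L(|z-\zeta|+\rho)\quad\text{for all }z\in\C.
\end{equation}
For a Borel set $S\subset U$ define
\[
G_S:=\cC\big(\one_S(g\nu+e'\mu)\big)+\cB(\one_Sg\mu)-g\cdot\big(\cC(\one_S\nu)+\cB(\one_S\mu)\big).
\]
Since $k$ vanishes off $X$, we have $ek=(g+c)k$. By linearity, \eqref{eq:G} becomes
\begin{equation}\label{eq:G2}
G=G_U-(g+c)k_2
\end{equation}
at every point of $U$ that was not discarded. The function $g+c$ equals $e$ on $X$ and $e(y)$ off $X$, so its modulus is at most $2Lr$ on $D(x,2r)$. By \eqref{eq:sizes}, the last term of \eqref{eq:G2} has modulus $\lesssim Lr\beta$ on that disc.

Suppose first that $\rho=0$. Then $g(\zeta)=0$, and \eqref{eq:g} gives
\[
|G_U(\zeta)|\leq L\|\nu_1\|+2L\,\cI\mu_1(\zeta).
\]
This proves \eqref{eq:pointwise} at $\zeta$.

Suppose now that $\rho>0$. The disc $\Delta=D(\zeta,\rho)$ is contained in $D(x,2r)\setminus Z$. The square root of the modulus of a holomorphic function is subharmonic, so
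\begin{equation}\label{eq:subharmonic}
|G(\zeta)|\leq\|G\|_{1/2,\Delta}.
\end{equation}
Let $S=D(\zeta,2\rho)\subset U$ and split $G_U=G_S+G_{U\setminus S}$. On $S$ we have $|g|\leq3L\rho$ and $|e'|\le L$. Hence \eqref{eq:kolmogorov} gives
\[
\|G_S\|_{1/2,\Delta}\lesssim L|\nu|(S)+\frac{L|\mu|(S)}{\rho}\lesssim L\|\nu_1\|+L\,\cI\mu_1(\zeta).
\]
If $w\in\Delta$ and $z\notin S$, then $|z-w|\geq|z-\zeta|/2$, and $|g(z)|+|g(w)|\leq3L|z-\zeta|$ by \eqref{eq:g}. Estimating the integrals directly, we obtain
\[
|G_{U\setminus S}(w)|\lesssim L\|\nu_1\|+L\,\cI\mu_1(\zeta)\quad\text{for all }w\in\Delta.
\]
These two bounds, together with \eqref{eq:sizes}, \eqref{eq:G2} and \eqref{eq:subharmonic}, prove \eqref{eq:pointwise}.

\medskip
\emph{Step 4: interpolation.} From \eqref{eq:pointwise}, \eqref{eq:kolmogorov} and \eqref{eq:sizes} we get $\|G\|_{3/2,D(x,r)}\lesssim Lr\beta$. By the Cauchy--Schwarz inequality and \eqref{eq:small},
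\[
\|G\|_{1,D(x,r)}\leq\|G\|_{1/2,D(x,r)}^{1/4}\,\|G\|_{3/2,D(x,r)}^{3/4}\lesssim\eps^{1/4}L^{3/4}r\beta.\qedhere
\]
\end{proof}

Since $N$ need not be locally integrable, we cannot sum these estimates over discs of one radius. Instead we let the radius be the distance to a sublevel set of $N$, as in a Calder\'on--Zygmund decomposition.

\begin{lemma}\label{lem:removable}
Let $V$ be a disc and let $\Lambda$ be a distribution on $V$, supported in a relatively closed set $F$. Let $N:\C\to[0,\infty]$ be measurable and satisfy \eqref{eq:weakN}. Let $\omega:F\times(0,r_0]\to[0,\omega_0]$ be Borel in $x$ and nondecreasing in $r$, with $\omega(x,r)\to0$ as $r\to0$ for each $x\in F$. Assume that
\begin{equation}\label{eq:hyp}
|\Lambda(\varphi)|\leq\omega(x,r)\,r^3\,\|\nabla\varphi\|_\infty\inf_{D(x,r)}N
\end{equation}
whenever $x\in F$, $0<r\leq r_0$ and $\varphi\in C_c^\infty(V\cap D(x,r))$. Then $\Lambda=0$.
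\end{lemma}
\begin{proof}
\emph{Step 1: a covering.} Let $E\subset F$ be nonempty and compact. For large $\lambda$ and small $t>0$ set
\[
\delta(z):=\dist(z,\{N\leq\lambda\}),\qquad\rho(z):=\delta(z)+t.
\]
By \eqref{eq:weakN}, $\delta\leq\delta_\lambda:=(A/(\pi\lambda))^{1/2}$ everywhere. So $\rho$ is $1$-Lipschitz, at least $t$, and uniformly as small as we wish.

Choose a maximal family of points $x_j\in E$ such that the discs $D_j:=D(x_j,\rho_j/10)$ are disjoint, where $\rho_j:=\rho(x_j)$. The family is finite. For each $x\in E$ there is $j$ with
\[
10|x-x_j|<\rho(x)+\rho_j\leq2\rho_j+|x-x_j|.
\]
Hence the discs $D(x_j,\rho_j/4)$ cover $E$. If $z\in D(x_j,\rho_j/2)$, then $\frac23\rho(z)\leq\rho_j\leq2\rho(z)$. Since the $D_j$ are disjoint, the overlap of the discs $D(x_j,\rho_j/2)$ is bounded by an absolute constant.

Fix a smooth, radial, radially nonincreasing $\chi:\C\to[0,1]$, equal to $1$ on $D(0,1/4)$ and supported in $D(0,1/2)$. Put
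\[
\chi_j(z):=\chi\Big(\frac{z-x_j}{\rho_j}\Big),\qquad\varphi_j:=\chi_j\prod_{i<j}(1-\chi_i).
\]
Then $\sum_j\varphi_j=1$ near $E$, and $\|\nabla\varphi_j\|_\infty\lesssim1/\rho_j$.

Let $\bar\omega_j:=\inf_{x\in E\cap D_j}\omega(x,2\rho_j)$. For $x\in E\cap D_j$, the disc $D(x,2\rho_j)$ contains $D(x_j,\rho_j)$, which meets $\{N\leq\lambda\}$. Therefore \eqref{eq:hyp} gives
\begin{equation}\label{eq:piece}
|\Lambda(\varphi)|\leq8\lambda\,\bar\omega_j\,\rho_j^3\,\|\nabla\varphi\|_\infty\quad\text{for }\varphi\in C_c^\infty(V\cap D(x_j,\rho_j/2)).
\end{equation}
We claim that, for fixed $\lambda$,
\begin{equation}\label{eq:sum}
\limsup_{t\to0}\ \lambda\sum_j\bar\omega_j\rho_j^2\lesssim A\sup_{x\in E}\omega(x,4\delta_\lambda).
\end{equation}
If $\delta(x_j)\geq t$, then $\rho_j\leq2\delta(x_j)$. So $D_j\subset\{N>\lambda\}$ and $2\rho_j\leq4\delta_\lambda$. By \eqref{eq:weakN} and disjointness, these indices contribute at most a constant times the right side of \eqref{eq:sum}. If $\delta(x_j)<t$, then $\rho_j<2t$ and
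\[
\bar\omega_j|D_j|\leq\int_{D_j\cap E}\omega(x,4t)\,dA(x)+\omega_0|D_j\setminus E|.
\]
The sum of these terms is at most
\[
\int_E\omega(x,4t)\,dA(x)+\omega_0\,|\{0<\dist(\cdot,E)<t\}|.
\]
This tends to zero with $t$, by dominated convergence and the compactness of $E$. Thus \eqref{eq:sum} holds.

\medskip
\emph{Step 2: $\Lambda$ is a measure.} Let $\psi\in C_c^\infty(V)$ and $E=F\cap\supp\psi$. If $E$ is empty, then $\Lambda(\psi)=0$. Otherwise $\Lambda(\psi)=\sum_j\Lambda(\psi\varphi_j)$. For large $\lambda$ and small $t$ we have $\rho_j\|\nabla\psi\|_\infty\leq\|\psi\|_\infty$, and hence $\|\nabla(\psi\varphi_j)\|_\infty\lesssim\|\psi\|_\infty/\rho_j$. By \eqref{eq:piece} and \eqref{eq:sum},
\[
|\Lambda(\psi)|\lesssim A\,\omega_0\,\|\psi\|_\infty.
\]
So $\Lambda$ is a finite complex measure on $V$, carried by $F$.

\medskip
\emph{Step 3: the measure vanishes.} Suppose that $\Lambda\neq0$, and write $\Lambda=\theta|\Lambda|$ with $|\theta|=1$. By the Lebesgue--Besicovitch differentiation theorem \cite[Chapter 2]{Mattila}, for $|\Lambda|$-almost every $x$ and all sufficiently small $s$,
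\begin{equation}\label{eq:polar}
\operatorname{Re}\big(\overline{\theta(x)}\,\Lambda(D(x,s))\big)\geq\tfrac12|\Lambda|(D(x,s)).
\end{equation}
By Egorov's theorem and inner regularity, there are a compact set $E\subset F$ with $|\Lambda|(E)>0$ and a number $s_0>0$ with the following properties. For $x\in E$ and $s\leq s_0$, the disc $D(x,s)$ lies in $V$ and \eqref{eq:polar} holds. In addition, $\sup_{x\in E}\omega(x,r)\to0$ as $r\to0$.

Apply Step 1 to $E$, with $\delta_\lambda+t\leq s_0$. Each $\chi_j$ is an average of indicator functions of discs centred at $x_j$, with radii between $\rho_j/4$ and $\rho_j/2$. Hence \eqref{eq:polar} gives $|\Lambda(\chi_j)|\geq\frac12|\Lambda|(D(x_j,\rho_j/4))$. By \eqref{eq:piece},
\[
|\Lambda|(E)\leq2\sum_j|\Lambda(\chi_j)|\lesssim\lambda\sum_j\bar\omega_j\rho_j^2.
\]
Let $t\to0$ and then $\lambda\to\infty$. By \eqref{eq:sum} we get $|\Lambda|(E)=0$, a contradiction.
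\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We keep the notation above and set $V=D(a,r_0)$. Proposition~\ref{prop:local}, with $x=a$ and $r=r_0$, shows that $H\in L^1(V)$. So $\Lambda:=\dbar H$ is a distribution on $V$, and it is supported in $F:=Z\cap V$.

Let $x\in F$, $0<r\leq r_0$ and $\varphi\in C_c^\infty(V\cap D(x,r))$. With $h$ as in Proposition~\ref{prop:local},
\[
|\Lambda(\varphi)|=\Big|\int(H-h)\,\dbar\varphi\,dA\Big|\lesssim L^{3/4}\eps(x,r)^{1/4}\,r^3\,\|\nabla\varphi\|_\infty\inf_{D(x,r)}N.
\]
Thus Lemma~\ref{lem:removable} applies, with $\omega$ a constant multiple of $L^{3/4}\eps^{1/4}$, and gives $\Lambda=0$. By Weyl's lemma, $H$ agrees almost everywhere on $V$ with a holomorphic function. This contradicts $a\in Z$.

Hence $Z$ is empty, and Corollary~\ref{cor:reduction} gives \eqref{eq:goal}. As the annihilating pair was arbitrary, $f$ lies in the closure of $R_0(X)$ in $D^1(X)$.
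\end{proof}

\section{Comparison with other notions of differentiability}\label{sec:comparison}

There are three common ways to require a continuous complex derivative on a compact set. We list them from the strongest to the weakest.
\begin{enumerate}
\item \emph{The limit \eqref{eq:derivative} is uniform in $x$.} This is Whitney's notion. Rational approximation holds by Verdera's theorem, which also covers Whitney's notion of every finite order \cite{Verdera}.
\item \emph{The limit \eqref{eq:derivative} exists at every point.} Rational approximation holds at order one by Theorem~\ref{thm:main}, and fails in general at every higher order by Theorem~\ref{thm:counter}. At order one the definition supplies a Taylor expansion at each point. At order two it does not, although holomorphic functions may still obey a second-order Taylor inequality such as \eqref{eq:rigid}.
\item \emph{$X$ is the closure of its interior, $f$ is holomorphic there, and $f$ and $f'$ extend continuously to $X$.} Here approximation already fails at order one. An example of Sauter, described in \cite[Section 2]{FLW}, is such a set containing a segment, together with a continuous function that is locally constant in the interior and nonconstant on the segment. If $R_j'\to0$ uniformly on $X$, then any limit of $R_j$ is constant on that segment.
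\end{enumerate}

\paragraph{Open questions:} The ladders in Example~\ref{ex:X} contain loops. Moreover, no rectifiable curve in the resulting continuum joins $0$ and $1$, since $\Phi$ would be constant along it. Our results therefore leave two restricted forms of the higher-order problem undecided.

\medskip\noindent\textbf{Question 1:} If $\C\setminus X$ is connected and $n\geq2$, are the polynomials dense in $D^n(X)$?

\medskip\noindent\textbf{Question 2:} If any two points of $X$ are joined by a rectifiable curve in $X$ and $n\geq2$, is $R_0(X)$ dense in $D^n(X)$?

\end{document}
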